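\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{parskip}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Rationalizable rankings of loss-averse students\\ with given cardinal utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A loss-averse student's report to a strategy-proof mechanism is known to be strictly optimal for some beliefs and some cardinal utilities if and only if it is top-rank monotone. We characterize the reports that can be strictly optimal for every \emph{given} utility vector and every degree of dominant loss aversion. If no school is safe, top-rank monotonicity remains necessary and sufficient. With a safe outside option, it is no longer sufficient. We find the exact condition, derive sharp bounds on utility ratios from it, and show that deciding whether it holds is NP-hard. In contrast, for given beliefs, an optimal report can be computed by one minimum cut, and it moves monotonically away from the truth as loss aversion grows.
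\end{abstract}
\noindent JEL-Classification: C78, D47, D81, D91.

\section{Introduction}

Students often misreport their preferences to school-choice mechanisms in which truth-telling is a dominant strategy. Expectation-based loss aversion \citep{kr2006,kr2007} offers an explanation: by demoting a school she is unlikely to get, a student protects herself against disappointment. \citet{mw2023}, henceforth MW, identify the rank-ordered lists (ROLs) that this motive can produce. A strictly optimal ROL must be top-rank monotone. Conversely, every top-rank monotone ROL is strictly optimal for some beliefs and some cardinal utilities.

This converse chooses the utilities to fit the report. An analyst is often not free to do so. In experiments such as that of \citet{li2017}, the prizes are fixed amounts of money. We therefore fix the utility vector and the degree of loss aversion, and ask which ROLs are strictly optimal for some beliefs. The natural conjecture is that the answer is always the set of top-rank monotone ROLs.

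We settle this conjecture. It is true when no school is known to be attainable (Proposition \ref{prop:open}). It is false when the student has a safe outside option. In that case, the truthful ROL and the empty ROL are the only ones that can be rationalized for all utilities, and, with sufficiently many schools, no utility vector rationalizes all top-rank monotone ROLs. Proposition \ref{prop:safe} gives the exact condition, a system of inequalities with one unknown for each listed school.

This condition has implications that are easy to test (Proposition \ref{prop:bounds}). For instance, with loss dominance $\Lambda=2$, a student never lists a school that is worth nine times as much as the one she ranks first, where worth is measured from the outside option. The number nine cannot be lowered. However, no efficiently checkable criterion can replace the inequalities in general, unless $\mathrm P=\mathrm{NP}$ (Proposition \ref{prop:hard}).

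Finally, we solve the student's own problem. Top-rank monotonicity leaves her with $2^{m-1}$ candidate ROLs over $m$ schools. We show that an optimal one can be found in polynomial time for arbitrarily correlated admission chances. Moreover, as loss aversion increases, she passes through at most $\binom m2+1$ strictly optimal ROLs (Proposition \ref{prop:given}).

The results rest on one observation. The student's payoff is convex in her match lottery, so her optimal ROL ranks schools by their marginal contribution to this payoff. That contribution is a concave function of a school's value. Hence the ROL is single-peaked in the sense of \citet{black1948}, which is the same as being top-rank monotone. An outside option adds a further constraint, because the student can always give up her best prospects altogether.

The model and the necessity of top-rank monotonicity are due to MW, whose paper is the closest to ours. \citet{dhr2022} independently proposed loss aversion as an explanation of misreporting. \citet{dghr} find experimental support for a news-utility version of the theory, whereas \citet{ckkk2024} find only a small effect of disappointment aversion. \citet{meisner2023} studies report-dependent utility, and \citet{kort2024} study application portfolios of students who fear rejection. We borrow the rank-dependent form of the payoff, and with it the convexity, from \citet{mr2016}. The marginal contributions are local utilities as in \citet{machina1982}. The lattice structure of single-peaked orders is familiar from the theory of Condorcet domains \citep[see][]{gr2008}. We combine it with the methods of \citet{pr1975} and \citet{topkis1978}.

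Section \ref{sec:model} presents the model. Section \ref{sec:individual} treats the case without a safe school, and Section \ref{sec:outside} the case with an outside option. Section \ref{sec:given} considers given beliefs. All proofs are in the appendix.

\section{The Model}\label{sec:model}

\textbf{Schools:} A student faces schools $\mathcal S=\{1,\dots,m\}$, $m\ge2$, with match utilities $v_1>\dots>v_m=0$. The last equality is a normalization. We write $d_k=v_k-v_{k+1}$. An ROL is a permutation of $\mathcal S$.

\textbf{Mechanism:} A school is attainable if, given priorities and the other students' reports, some ROL leads to a match with it. A static strategy-proof mechanism matches the student with her highest-ranked attainable school (MW, Lemma 1).\footnote{We refer to the numbering of arXiv:2207.14666, dated July 15, 2022.} We call the set $A$ of attainable schools the state. The student's beliefs are an attainability distribution $P$ over admissible states. We consider two environments.
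\begin{itemize}
\item \emph{No safe school.} Every nonempty $A\subseteq\mathcal S$ is admissible.
\item \emph{Outside option.} The admissible states are those containing $m$. Schools ranked before $m$ are \emph{listed}, and schools ranked after $m$ are \emph{dropped}. The order of dropped schools is irrelevant, so we always write them from worst to best. An ROL is \emph{complete} if it drops no school and \emph{empty} if it lists none.
\end{itemize}
In both environments, two different ROLs lead to different matches in some admissible state. We say that $P$ has full support if every admissible state has positive probability.\footnote{Every distribution over admissible states arises in a serial dictatorship with correlated types. Give each school other than the outside option one seat. In state $A$, let the student be preceded by $m-|A|$ truthful students whose favorite schools make up $\mathcal S\setminus A$.}

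\textbf{Loss aversion:} Given $P$, an ROL induces a match lottery $f=(f_1,\dots,f_m)$, which also serves as the reference point. As in MW, the choice-acclimating payoff is
\[
U(f)=\sum_s f_sv_s-\Lambda\sum_{s<s'}f_sf_{s'}(v_s-v_{s'}).
\]
We assume dominant loss aversion, $\Lambda>1$, since truth-telling is always optimal otherwise.

\textbf{Optimality:} An ROL is optimal if it maximizes $U$, and then we call its lottery optimal. It is strictly optimal if no other ROL is optimal.

\begin{definition}
Given $v$ and $\Lambda$, an ROL is \emph{rationalizable} if it is strictly optimal for some attainability distribution.
\end{definition}

\begin{definition}
An ROL with top-ranked school $p$ is \emph{top-rank monotone} if it ranks $p-1,p-2,\dots,1$ in this order and $p+1,p+2,\dots,m$ in this order.
\end{definition}

Equivalently, no school is ranked after both a better and a worse school. With an outside option, such an ROL drops a set of the form $\{1,\dots,k\}$, $k\geq0$.

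\section{The Individual Decision Problem}\label{sec:individual}

\subsubsection*{Payoffs}

Let $F_k=f_1+\dots+f_k$ be the probability of a match with school $k$ or better, and let
\[
c=1-1/\Lambda\in(0,1),\qquad \psi(x)=x(x-c).
\]
The gap $d_k$ enters the expected match utility with weight $F_k$ and the gain-loss term with weight $F_k(1-F_k)$. Thus $U=\Lambda\Phi$, where
\begin{equation}\label{eq:phi}
\Phi(f)=\sum_{k=1}^{m-1}d_k\,\psi(F_k).
\end{equation}
Define the \emph{index} of school $s$ at lottery $f$ by
\begin{equation}\label{eq:index}
h_s(f)=\sum_{k=s}^{m-1}d_k(2F_k-c),\qquad h_m(f)=0.
\end{equation}
For any lottery $g$ with cumulative probabilities $G_k$, expanding the square gives
\begin{equation}\label{eq:expand}
\Phi(g)-\Phi(f)=h(f)\cdot(g-f)+\sum_{k=1}^{m-1}d_k(G_k-F_k)^2.
\end{equation}

An ROL \emph{sorts} $h$ if, in every admissible state, it delivers an attainable school of highest index. It \emph{strictly sorts} $h$ if, in addition, that school is always unique. Without a safe school, strict sorting means that $h$ strictly decreases along the ROL. With an outside option, it means that $h$ strictly decreases along the listed schools, is positive on them, and is negative on the dropped schools.

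\subsubsection*{Characterization of rationalizable ROLs}

The first two lemmas hold in both environments.

\begin{lem}\label{lem:index}
Fix any attainability distribution.
\begin{itemize}
\item[a)] Every optimal lottery is induced by a top-rank monotone ROL.
\item[b)] If $L$ is strictly optimal and induces $f$, then $L$ is top-rank monotone and strictly sorts $h(f)$.
\end{itemize}
\end{lem}

Part b) contains the necessity result of MW. Part a) needs neither strictness nor full support.\footnote{It also shows that making the safe school the worst one is harmless. A top-rank monotone ROL that puts a worse school ahead of a safe school never delivers anything better than the safe school. Hence optimal lotteries put no weight on schools worse than a safe one.} The next lemma goes in the opposite direction.

\begin{lem}\label{lem:perturb}
Suppose that $L$ induces $f$ under $P_0$, that $f$ is the only optimal lottery under $P_0$, and that $L$ strictly sorts $h(f)$. Let $Q$ have full support. Then $L$ is strictly optimal under $(1-\varepsilon)P_0+\varepsilon Q$ for all small $\varepsilon>0$.
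\end{lem}

Without a safe school, the student may be almost sure that exactly one school is attainable. Her ROL then has little effect on her lottery, and only the order of the indices matters. The following lemma shows that the indices can take any top-rank monotone order, however the utilities are spaced.

\begin{lem}\label{lem:concave}
For every $v$ and every top-rank monotone $L$, there is $u\in\mathbb R^m$ that strictly decreases along $L$ and whose slopes $z_k=(u_k-u_{k+1})/d_k$ are nondecreasing in $k$.
\end{lem}

\begin{prop}\label{prop:open}
Suppose there is no safe school. For every $v$ and every $\Lambda>1$, an ROL is rationalizable if and only if it is top-rank monotone. The attainability distribution can be chosen to have full support.
\end{prop}

\section{Outside Options}\label{sec:outside}

\subsubsection*{Characterization of rationalizable ROLs}

For a lottery $f$ and $t\in[0,1]$, let $f^t$ be the lottery with cumulative probabilities $(F_k-t)^+$ for $k<m$. It replaces the best outcomes of $f$, up to probability $t$, by the outside option. The cost of this truncation is
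\begin{equation}\label{eq:W}
W(t)=\Phi(f)-\Phi(f^t)=\sum_{k=1}^{m-1}d_k\,w_t(F_k),\qquad
w_t(x)=\begin{cases}\psi(x)&\text{if }x\le t,\\ t(2x-t-c)&\text{if }x\ge t.\end{cases}
\end{equation}

\begin{prop}\label{prop:safe}
Suppose there is an outside option. For every $v$ and every $\Lambda>1$, an ROL $L$ is rationalizable if and only if there is a lottery $f$, with no weight on dropped schools, such that
\begin{itemize}
\item[(S)] $L$ strictly sorts $h(f)$, and
\item[(T)] $W(F_k)>0$ for every $k<m$ with $F_k>0$.
\end{itemize}
In this case, the attainability distribution can be chosen to have full support. If $L$ is not empty, $f$ can be chosen such that $W(t)>0$ for all $t\in(0,1]$.
\end{prop}

The definition of rationalizability involves $2^{m-1}$ state probabilities and a comparison with every other ROL. The proposition reduces it to at most $m-1$ linear and $m-1$ quadratic inequalities in ordered unknowns $0\le F_1\le\dots\le F_{m-1}\le1$.

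If utilities may be chosen freely, the converse of MW follows at once. For a nonempty top-rank monotone ROL, put all weight on the top-ranked school $p$. Then (T) reads $(1-c)v_p>0$. The indices are $h_s=(2-c)v_s$ for $s\ge p$ and $h_a=2v_p-cv_a$ for $a<p$, and the values $v_a$ can be placed such that (S) holds. With given utilities, this is not always possible.

\begin{example}
Let $\Lambda=2$ and $v=(x,1,0)$. Then $c=\frac12$, $h_2=2F_2-\frac12$, and $h_1=h_2+(x-1)(2F_1-\frac12)$.

Consider ROL $(2,1,3)$. Condition (S) requires $F_1<\frac14$ and $h_1>0$. Since $W(F_1)=F_1(h_1-xF_1)$, the two conditions together imply $h_1>xF_1$. With $F_2\le1$, this gives
\[
x<\frac{4-4F_1}{1-2F_1}<6 .
\]
Conversely, if $x<6$, both conditions hold for $F_2=1$ and $F_1$ slightly below $\frac14$. Hence $(2,1,3)$ is rationalizable if and only if $x<6$.

For ROL $(2,3,1)$, we need $F_1=0$. Then (T) requires $F_2>\frac12$, and (S) requires $F_2<x/4$. Hence this ROL is rationalizable if and only if $x>2$.
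\end{example}

\subsubsection*{Sharp bounds on utility ratios}

Let
\[
r=\frac{\Lambda+1}{\Lambda-1}=\frac{2-c}{c},\qquad \rho=\min\{2,r\}.
\]

\begin{prop}\label{prop:bounds}
Suppose there is an outside option.
\begin{itemize}
\item[a)] If $v_1/v_{m-1}<r\rho$, every complete top-rank monotone ROL is rationalizable.
\item[b)] If a rationalizable ROL ranks $p$ first and lists $j<p$, then $v_j/v_p<r(\rho+1)$.
\item[c)] If a rationalizable ROL ranks $p$ first, where $1<p<m$, and drops $p-1$, then $v_{p-1}/v_p>1+1/\rho$.
\item[d)] If $v_1/v_{m-1}\le2$, every rationalizable ROL is complete or empty.
\end{itemize}
For every $\Lambda>1$, each of the four constants is best possible.
\end{prop}

For $\Lambda=2$, the constants are $6$, $9$, $\frac32$ and $2$. Parts b) and c) pull in opposite directions. Reversing schools requires their values to be close, whereas dropping a school while ranking the next one first requires a gap.

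\begin{cor}\label{cor:all}
Suppose there is an outside option, and fix $\Lambda>1$.
\begin{itemize}
\item[a)] The truthful ROL and the empty ROL are the only ROLs that are rationalizable for every $v$.
\item[b)] If $(1+1/\rho)^{m-2}\ge r(\rho+1)$, then for every $v$ some top-rank monotone ROL is not rationalizable.
\end{itemize}
\end{cor}

For $\Lambda=2$, part b) applies as soon as there are seven schools besides the outside option.

\subsubsection*{The limits of simple tests}

One might hope to eliminate the lottery from Proposition \ref{prop:safe} and obtain a criterion as simple as top-rank monotonicity. The next result rules out any criterion that can be checked in polynomial time, unless $\mathrm P=\mathrm{NP}$.

\begin{prop}\label{prop:hard}
Suppose there is an outside option, and fix any rational $\Lambda>1$. Given a rational utility vector and a top-rank monotone ROL, it is NP-hard to decide whether the ROL is rationalizable. This holds even for ROLs that drop only school $1$.
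\end{prop}

The reduction is from \textsc{Partition} and uses finely spaced utilities. We do not claim hardness in the strong sense.

\section{Optimal ROLs for Given Beliefs}\label{sec:given}

We now fix $v$ and $P$, in either environment. A pair $(a,s)$ with $a<s$ is an \emph{inversion} of $L$ if $L$ ranks $s$ before $a$. Let
\[
F_k^0=P\big(A\cap\{1,\dots,k\}\neq\emptyset\big),\qquad
\pi_{as}=P\big(A\cap\{a,\dots,s\}=\{a,s\}\big).
\]
The numbers $F^0_k$ describe the truthful lottery. Among top-rank monotone ROLs, inverting $(a,s)$ always moves the same probability $\pi_{as}$ from $a$ to $s$. Because the payoff is convex, these moves are complements.

\begin{prop}\label{prop:given}
Fix $v$ and $P$.
\begin{itemize}
\item[a)] Given $\Lambda$ and the numbers $F_k^0$ and $\pi_{as}$, an optimal ROL can be found by one minimum cut in a network with $\binom m2+2$ nodes.
\item[b)] Let $L$ and $L'$ be top-rank monotone and optimal for $\Lambda$ and $\Lambda'>\Lambda$, respectively. Then every inversion $(a,s)$ of $L$ with $\pi_{as}>0$ is an inversion of $L'$. Every optimal lottery for $\Lambda$ weakly first-order stochastically dominates every optimal lottery for $\Lambda'$.
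\item[c)] At most $\binom m2+1$ ROLs are strictly optimal for some $\Lambda>1$. Without a safe school, this bound is attained for every $v$ by some $P$.
\end{itemize}
\end{prop}

Under full support, all $\pi_{as}$ are positive. Each pair of schools then has a threshold, possibly infinite, such that the student inverts it if $\Lambda$ is above the threshold and does not if $\Lambda$ is below it.

\section{Conclusion}

Whether cardinal utilities restrict the reports of a loss-averse student depends on whether she has a safe option. If she has none, top-rank monotonicity is the only restriction, whatever her utilities are. If she has one, utilities impose further restrictions that hold for all beliefs. An experimenter who controls the prizes can use Proposition \ref{prop:bounds} to test the theory without eliciting beliefs. Proposition \ref{prop:given} adds a prediction across students: among those with the same utilities and beliefs, misreports should be nested.

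\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\Roman{subsection}}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:index}]
Let $f$ be optimal, and let $g$ be the lottery of any ROL that sorts $h(f)$. In each state, this ROL delivers an index at least as high as the ROL inducing $f$ does. Hence $h(f)\cdot(g-f)\ge0$. By \eqref{eq:expand} and the optimality of $f$, we get $g=f$. Thus every ROL that sorts $h(f)$ induces $f$.

a) The difference $h_k-h_{k+1}$ has the sign of $2F_k-c$, which is nondecreasing in $k$. Therefore, on any interval of schools, $h$ attains its minimum at an endpoint. Fill an ROL from the last position to the first, each time using such an endpoint of the interval of remaining schools. The result is top-rank monotone and sorts $h(f)$.

b) Every ROL that sorts $h(f)$ is optimal, so $L$ is the only one. By the construction in a), it is top-rank monotone. If two attainable schools shared the highest index in some admissible state, the two ways of breaking this tie would give two different sorting ROLs. Hence $L$ sorts $h(f)$ strictly.
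\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:perturb}]
Take $L'\neq L$. If $L'$ does not induce $f$ under $P_0$, it is strictly worse than $L$ at $\varepsilon=0$, and hence for small $\varepsilon$. Otherwise, let $q$ and $q'$ be the lotteries of $L$ and $L'$ under $Q$. By \eqref{eq:expand},
\[
\Phi\big((1-\varepsilon)f+\varepsilon q\big)-\Phi\big((1-\varepsilon)f+\varepsilon q'\big)=\varepsilon\, h(f)\cdot(q-q')+O(\varepsilon^2).
\]
In every state, $L$ delivers the unique attainable school of highest index. In some state, which has positive probability under $Q$, $L'$ delivers a different one. Thus $h(f)\cdot(q-q')>0$. As there are finitely many ROLs, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:concave}]
Let $M=1+\max_kd_k/\min_kd_k$, and set $u_s=-M^i$ if $s$ has rank $i$ in $L$. Let $p$ be ranked first. Then $z_k<0$ for $k<p$ and $z_k>0$ for $k\ge p$. Consider three consecutive schools $s,s',s''$ leading away from $p$, where possibly $s=p$. From $s$ to $s'$, $u$ falls by less than $|u_{s'}|$. From $s'$ to $s''$, it falls by at least $(M-1)|u_{s'}|$. By the choice of $M$, $|z_k|$ increases as we move away from $p$ on either side. Hence $z_k$ is nondecreasing.
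\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:open}]
Necessity is Lemma \ref{lem:index}b. Let $L$ be top-rank monotone, and take $u$ and $z$ from Lemma \ref{lem:concave}. For small $\eta>0$, the numbers $F_k=(c+\eta z_k)/2$, $k<m$, are nondecreasing and lie in $(0,1)$. They define a lottery $f$ with $h_s(f)=\eta(u_s-u_m)$, so $L$ strictly sorts $h(f)$. Let $P_0$ give probability $f_s$ to the state $\{s\}$. Every ROL induces $f$ under $P_0$, and Lemma \ref{lem:perturb} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:safe}]
\emph{Sufficiency.} Let $P_0$ give probability $f_s$ to the state $\{s,m\}$, for each $s\in\mathcal S$. Then $L$ induces $f$. A top-rank monotone ROL that drops $\{1,\dots,k\}$ induces $f^{F_k}$, where $F_0=0$. This lottery equals $f$ if $F_k=0$, and by (T) it is strictly worse otherwise. By Lemma \ref{lem:index}a, $f$ is the only optimal lottery under $P_0$. Now apply Lemma \ref{lem:perturb}.

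\emph{Necessity.} Let $L$ be strictly optimal under $P$, and let $f$ be its lottery. It puts no weight on dropped schools, and (S) holds by Lemma \ref{lem:index}b. If $L$ is empty, (T) is vacuous. Otherwise $L$ lists $m-1$, so $h_{m-1}>0$ and $F_{m-1}>c/2$.

Fix $t\in(0,1]$ and let $g=f^t$. Then $g\ne f$, and $g_s\le f_s$ for all $s<m$. Therefore $g$ results from submitting $L$ and then, after a match with $s<m$, switching to $m$ with probability $1-g_s/f_s$. This procedure always ends at an attainable school. Hence, if $L'$ sorts $h(g)$ and induces $g'$, we have $h(g)\cdot(g'-g)\ge0$. By \eqref{eq:expand},
\[
\Phi(f)\ \ge\ \Phi(g')\ \ge\ \Phi(g)+\sum_kd_k(G'_k-G_k)^2 .
\]
If $\Phi(f)=\Phi(g)$, then $g'=g$ and $L'$ is optimal. This forces $L'=L$ and $g=f$, a contradiction. Thus $W(t)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
For $t\in\{c/2,1\}$, the function $w_t$ is increasing on $[c/2,1]$, and $w_t(x)=\psi(x)\le-cx/2$ on $[0,c/2]$. Moreover,
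\begin{equation}\label{eq:values}
w_t(c/2)=-\frac{c^2}4,\qquad w_{c/2}(1)=\frac{c^2}4(2r-1),\qquad w_1(1)=\frac{c^2}4(r^2-1).
\end{equation}
Let $t^*\in\{c/2,1\}$ minimize $w_t(1)$, so that $w_{t^*}(1)=\frac{c^2}{4}(r\rho-1)$. In parts b) to d), $f$ is a lottery as in Proposition \ref{prop:safe} with $W>0$ on $(0,1]$.

a) Apply Lemma \ref{lem:concave} to the ranking of schools $1,\dots,m-1$. Set $F_k=(c+\eta z_k)/2$ for $k\le m-2$, and $F_{m-1}=1$. Then $h_s=\eta(u_s-u_{m-1})+(2-c)v_{m-1}$ for $s<m$, so (S) holds for small $\eta>0$. As $\eta\to0$, \eqref{eq:values} gives
\[
W(F_k)\to\frac{c^2}4(2r\,v_{m-1}-v_1)\quad(k\le m-2),\qquad W(1)\to\frac{c^2}4(r^2v_{m-1}-v_1).
\]
Both limits are positive, so (T) holds for small $\eta$.

b) By (S), $F_{p-1}<c/2<F_p$. Let $R=\sum_{k<p}d_kF_k$. Then
\[
0<W(t^*)\le-\frac{c}2R+\frac{c^2}4(r\rho-1)v_p ,
\]
so $2R/c<(r\rho-1)v_p$. As $j$ is listed, $0<h_j\le2R+2v_p-cv_j$. Using $2/c=r+1$, we obtain $v_j<(r\rho+r)v_p$.

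c) Here $F_k=0$ for $k<p$ and $F_k>c/2$ for $k\ge p$. Thus
\[
0<W(c/2)=\frac c2\Big(h_p-\frac{c}2v_p\Big).
\]
For $x\in[c/2,1]$, we have $4\psi(x)=(2x-c)^2-c^2\le(2-c)(2x-c)-c^2$. Therefore
\[
0<4W(1)\le(2-c)h_p-c^2v_p .
\]
Together, these give $h_p>cv_p/\rho$. As $p-1$ is dropped, $0>h_{p-1}=h_p-cd_{p-1}$. Hence $d_{p-1}>v_p/\rho$.

d) For a nonempty ROL, $\Phi(f)=W(1)>0$, which requires $F_{m-1}>c$. Then $h_1\geq 2F_{m-1}v_{m-1}-cv_1>0$. So school $1$ is listed, and by top-rank monotonicity the ROL is complete.

\emph{Sharpness.} For a) to c), let $m=4$ and $v_3=1$.

For a), fix any $v_2>r\rho$ and consider ROL $(2,3,1,4)$. The requirement $h_2>h_3>h_1$ forces $0<2F_2-c\le cd_1/d_2$. As $d_1\to0$, every lottery satisfying (S) therefore has $W(t^*)\le\frac{c^2}4(r\rho-v_2)+o(1)<0$. Thus the ROL is not rationalizable for small $d_1$, while $v_1/v_3$ can be arbitrarily close to $r\rho$.

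For b) and c), fix $v_2\in(1,r\rho)$ and let $(F_1,F_2,F_3)=(0,c/2+\eta,1)$. For small $|\eta|$, (T) holds as in a). The indices are
\[
h_3=cr,\qquad h_2=cr+2\eta d_2,\qquad h_1=h_2-cd_1 .
\]
If $d_1<r$, a small $\eta<0$ rationalizes $(3,2,1,4)$. If $d_1>r$, a small $\eta>0$ rationalizes $(2,3,4,1)$. As $v_2\to r\rho$ and $d_1\to r$, we get $v_1/v_3\to r(\rho+1)$ and $v_1/v_2\to1+1/\rho$.

For d), let $m=3$ and $v_1>2v_2$. Then $F_1=0$ and $F_2$ slightly above $c$ rationalize $(2,3,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
a) The truthful and the empty ROL satisfy (S) and (T) with all weight on school $1$ and on school $m$, respectively. Any other complete top-rank monotone ROL has $p\ge2$ and violates Proposition \ref{prop:bounds}b when $v_1/v_2$ is large. An ROL that is neither complete nor empty violates Proposition \ref{prop:bounds}d when $v_1\le2v_{m-1}$.

b) The hypothesis implies $m\geq3$. Suppose that the ROLs $(p,p+1,\dots,m,p-1,\dots,1)$ are rationalizable for $p=2,\dots,m-1$. By Proposition \ref{prop:bounds}c, $v_1/v_{m-1}>(1+1/\rho)^{m-2}\ge r(\rho+1)$. By Proposition \ref{prop:bounds}b, $(m-1,\dots,1,m)$ is not rationalizable.
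\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
Given positive integers $\alpha_1,\dots,\alpha_n$, it is NP-complete to decide whether there are signs with $\sum_i\pm\alpha_i=0$ \citep{karp1972}. We construct $v$ and $L$ such that $L$ is rationalizable if and only if such signs exist. The idea is as follows. Condition (S) nearly pins down the integral of a monotone step function $y$ at prescribed points, and (T) requires $\int y^2$ to be nearly maximal. This forces $y$ to make essentially one jump in each of $n$ blocks, at one of two locations. The locations encode the signs.

Let $N=n+\sum_i\alpha_i$ and $\varepsilon=N^{-C}$, where $C$ is a large integer depending only on $\Lambda$. In this proof, $O(x)$ denotes a quantity of absolute value at most $N^{C_0}x$, where $C_0$ depends only on $\Lambda$ and not on $C$. Put
\[
\delta_i=\alpha_i\varepsilon^3,\qquad \sigma=\varepsilon^4,\qquad \ell=n+2 .
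\]

\emph{Step 1: Construction.} Let $X$ consist of the integers $-1,0,\dots,n+1$ and the points $i-\frac12\pm\delta_i$ for $1\le i\le n$. For $x\in X\setminus\{-1\}$, define a target $Y^*(x)$ by
\[
Y^*(i)=\frac{i^2}2\ \ (0\le i\le n),\qquad Y^*\Big(i-\frac12\pm\delta_i\Big)=\frac{i(i-1)}2,\qquad Y^*(n+1)=\frac{n^2}2+n+\varepsilon^4 .
\]
The tolerance is $\omega(x)=\varepsilon^8$ at integers and $\omega(x)=\varepsilon^2$ at the other points. Let
\[
K=n^2+\sum_{i=1}^n\frac{(i-1)^2+i^2}2,\quad \bar y=\frac{Y^*(n+1)}{\ell},\quad \kappa=\frac{K-\ell\bar y^2}{c\ell},\quad \beta=c-\sigma\bar y-\sigma^2\kappa ,
\]
so that $\beta=c+O(\sigma)$. Finally, let
\[
E^\pm(x)=(2\beta-c)(x+1)+2\sigma\big(Y^*(x)\pm\omega(x)\big).
\]
Consecutive points $x<x'$ of $X$ are at least $2\varepsilon^3$ apart, $Y^*$ is nondecreasing, and $\sigma\omega\le\varepsilon^6$. Hence $0<E^-(x)<E^+(x)<E^-(x')$ for $x\geq0$.

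For every $x\in X$, create a school $[x]$ of value $n+1-x$. Write $p=[-1]$, so $v_p=\ell$. School $[n+1]$ is the outside option. For every $x\ne-1$, also create schools $x^-$ and $x^+$ of values $\ell+E^-(x)/c$ and $\ell+E^+(x)/c$. The ROL $L$ starts with $p$ and continues with the triples $x^-,[x],x^+$ in increasing order of $x$. It is top-rank monotone and drops only the best school, $(n+1)^+$. The construction takes polynomial time.

\emph{Step 2: Rewriting the conditions.} Take a lottery $f$. Define a nondecreasing step function $y$ on $[-1,n+1]$ as follows: between consecutive points $x<x'$ of $X$, let $\beta+\sigma y=F_{[x]}$. Let $Y(x)=\int_{-1}^xy$. For a school $a<p$, let $R_a=\sum_{a\le k<p}d_kF_k$. This is nonnegative, nondecreasing in $v_a$, and at most $R:=R_1$. By \eqref{eq:index},
\[
h_p-h_{[x]}=(2\beta-c)(x+1)+2\sigma Y(x),\qquad h_p-h_{x^\pm}=E^\pm(x)-2R_{x^\pm}.
\]
Thus $h_{x^-}>h_{[x]}>h_{x^+}$ is equivalent to
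\begin{equation}\label{eq:window}
-\omega(x)-R_{x^-}/\sigma<Y(x)-Y^*(x)<\omega(x)-R_{x^+}/\sigma .
\end{equation}
Expanding $\psi$ and using the definitions of $\beta$ and $\kappa$, we obtain
\begin{equation}\label{eq:energy}
\sum_{k\ge p}d_k\psi(F_k)=\sigma^2\Big(\int y^2-K\Big)+(2\beta-c)\sigma\big(Y(n+1)-Y^*(n+1)\big)+\ell\kappa^2\sigma^4 .
\end{equation}
We need one more identity. For numbers $b_i=i+e_i$, put $\lambda_i=\int_{i-1}^i(y-b_{i-1})(b_i-y)$. Then $\int_{i-1}^iy^2=(b_{i-1}+b_i)\int_{i-1}^iy-b_{i-1}b_i-\lambda_i$. If $\int_{i-1}^iy=i-\frac12$, this becomes
\begin{equation}\label{eq:block}
\int_{i-1}^iy^2=\frac{(i-1)^2+i^2}2+\frac{e_i-e_{i-1}}2-e_{i-1}e_i-\lambda_i .
\end{equation}

\emph{Step 3: If signs exist, $L$ is rationalizable.} Choose $\tau_i\in\{-1,1\}$ with $\sum_i(-1)^i\tau_i\alpha_i=0$. Let $e_0=0$, and define $e_i$ recursively by
\[
\big(\tfrac12+\tau_i\delta_i\big)e_{i-1}+\big(\tfrac12-\tau_i\delta_i\big)e_i=\tau_i\delta_i .
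\]
We have $|e_i|\le(1+O(\varepsilon^3))|e_{i-1}|+3\delta_i$, so $e_i=O(\varepsilon^3)$. Hence $e_{i-1}+e_i=2\tau_i\delta_i+O(\varepsilon^6)$. Taking the alternating sum over $i$ gives $e_n=O(\varepsilon^6)$.

Let $y=0$ on $[-1,0]$ and $y=n+\varepsilon^4$ on $[n,n+1]$. On $[i-1,i]$, let $y$ jump from $b_{i-1}$ to $b_i$ at $i-\frac12+\tau_i\delta_i$. Since $e_n<\varepsilon^4$, $y$ is nondecreasing. Set $F_k=0$ for $k<p$. The remaining $F_k$ equal $c+O(\sigma)$, so this defines a lottery with $R=0$ and no weight on school $1$.

The recursion gives $\int_{i-1}^iy=i-\frac12$. Hence $Y=Y^*$ at the integers $0,\dots,n+1$, and $Y=Y^*+O(\varepsilon^3)$ at the non-integer points of $X$. So \eqref{eq:window} holds. Together with the ordering of the numbers $E^\pm$, this gives (S).

All $\lambda_i$ vanish, so \eqref{eq:block} yields $\int y^2=K+2n\varepsilon^4+O(\varepsilon^6)>K$. By \eqref{eq:energy}, $\Phi(f)>0$. If $t$ is one of the positive $F_k$, all cumulative probabilities $(F_{k'}-t)^+$ lie in $[0,c]$, where $\psi\le0$. Thus $\Phi(f^t)\le0$, and (T) holds.

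\emph{Step 4: If $L$ is rationalizable, then $\int y^2$ is large.} Let $f$ satisfy (S) and $\Phi(f)=W(1)>0$. By (S), $F_k<c/2$ for $k<p$, and hence $\psi(F_k)\le-cF_k/2$ for these $k$. Therefore
\begin{equation}\label{eq:R}
\frac c2R<\sum_{k\ge p}d_k\psi(F_k).
\end{equation}
Apply \eqref{eq:window} at $n$ and $n+1$, and use $R_{(n+1)^+}\ge R_{n^-}$. This shows that the last, and largest, value of $y$ is below $n+1$. Hence $F_k\le c+O(\sigma)$ for all $k<m$, and \eqref{eq:R} gives $R=O(\sigma)$. Now \eqref{eq:window} at $0$ shows that the first value of $y$ is $O(1)$, so $y=O(1)$ everywhere.

By \eqref{eq:window}, $Y(n+1)-Y^*(n+1)<\varepsilon^8$. Inserting \eqref{eq:energy} into \eqref{eq:R}, we get
\[
0\le\frac c2R<\sigma^2\Big(\int y^2-K+O(\varepsilon^4)\Big).
\]
Consequently, $\int y^2\ge K-O(\varepsilon^4)$ and $R=O(\sigma^2)$. By \eqref{eq:window} again, $Y-Y^*$ is $O(\varepsilon^4)$ at the integers $0,\dots,n+1$ and $O(\varepsilon^2)$ at the non-integer points of $X$.

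\emph{Step 5: Recovering the signs.} Let $b_0$ be the value of $y$ on $[-1,0]$. For $1\le i\le n$, let $b_i$ be its value immediately to the right of $i$. The estimates on $Y$ show that $e_i=b_i-i=O(\varepsilon^2)$, that $e_0$ and $e_n$ are $O(\varepsilon^4)$, and that $\int_{i-1}^iy=i-\frac12+O(\varepsilon^4)$. So \eqref{eq:block} holds up to $O(\varepsilon^4)$. Summing over $i$ and adding $b_0^2+b_n^2$, we find
\[
\int y^2=K-\sum_i\lambda_i+O(\varepsilon^4).
\]
On $[i-1,i]$, we have $b_{i-1}\le y\le b_i$, so $\lambda_i\ge0$. By Step 4, every $\lambda_i$ is $O(\varepsilon^4)$.

On $[i-1,i]$, let $\theta=(y-b_{i-1})/(b_i-b_{i-1})\in[0,1]$, and let $\hat\theta$ be the indicator of $\theta\ge\frac12$. Then
\[
\int|\theta-\hat\theta|\le2\int\theta(1-\theta)=O(\varepsilon^4),
\qquad
\int\theta=\frac{\frac12-e_{i-1}+O(\varepsilon^4)}{1+e_i-e_{i-1}}=\frac12-\frac{e_{i-1}+e_i}2+O(\varepsilon^4).
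\]
The function $\hat\theta$ is nondecreasing and can jump only at points of $X$. Hence $\int\hat\theta\in\{0,\frac12-\delta_i,\frac12+\delta_i,1\}$, and the values $0$ and $1$ are excluded by the last display. It follows that $e_{i-1}+e_i=2\tau_i\delta_i+O(\varepsilon^4)$ for some $\tau_i\in\{-1,1\}$. Taking the alternating sum gives
\[
2\varepsilon^3\sum_i(-1)^i\tau_i\alpha_i=(-1)^ne_n-e_0+O(\varepsilon^4)=O(\varepsilon^4).
\]
For large $C$, the integer $\sum_i(-1)^i\tau_i\alpha_i$ must be zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:given}]
Call a set $I$ of pairs $(a,s)$, $a<s$, \emph{closed} if $(a,s)\in I$ implies $(a-1,s)\in I$ whenever $a>1$, and $(a,s-1)\in I$ whenever $s-1>a$. Unions and intersections of closed sets are closed.

The inversions of a top-rank monotone ROL form a closed set, because no school is ranked after both a better and a worse one. Conversely, given a closed set $I$, fill an ROL from the last position to the first. If the remaining schools are $a,\dots,s$ with $a<s$, place $a$ if $(a,s)\in I$ and place $s$ otherwise. In the first case, $(a,s')\in I$ for all $a<s'\le s$. In the second, $(a',s)\notin I$ for all $a\le a'<s$. Thus we obtain a top-rank monotone ROL with inversion set $I$.

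Next, fix $k<m$ and a state that contains both a school $\le k$ and a school $>k$. Let $a$ be the worst attainable school $\le k$, and let $s$ be the best attainable school $>k$. If a top-rank monotone ROL ranks $a$ before $s$, it ranks $a$ before all schools worse than $s$. If it ranks $s$ before $a$, it ranks $s$ before all schools better than $a$. So the match is worse than $k$ if and only if $(a,s)$ is an inversion. Therefore
\begin{equation}\label{eq:linear}
F_k(I)=F_k^0-\sum_{(a,s)\in I:\ a\le k<s}\pi_{as}.
\end{equation}
By Lemma \ref{lem:index}a, it suffices to maximize $\Phi$ over closed sets.

a) For a pair $e=(a,s)$, let $x_e\in\{0,1\}$ indicate $e\in I$. By \eqref{eq:phi} and \eqref{eq:linear}, $\Phi$ is quadratic in $x$, and every product $x_ex_{e'}$ with $e\ne e'$ has a nonnegative coefficient. Using $x_e^2=x_e$ and $x_ex_{e'}=x_e-x_e(1-x_{e'})$, we can write
\[
-\Phi=\text{const}+\sum_e\mu_ex_e+\sum_{e\ne e'}\gamma_{ee'}\,x_e(1-x_{e'}),\qquad\gamma_{ee'}\ge0 .
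\]
Take one node for each pair, a source, and a sink. Add an arc from $e$ to $e'$ of capacity $\gamma_{ee'}$. Add an arc of capacity $|\mu_e|$ from $e$ to the sink if $\mu_e>0$, and from the source to $e$ if $\mu_e<0$. Finally, add an arc of infinite capacity for each implication in the definition of a closed set. The source sides of finite cuts correspond exactly to the closed sets, and the capacity of such a cut is $-\Phi$ plus a constant.

b) Let $I$ and $I'$ be the inversion sets of $L$ and $L'$. Let $c<c'$ correspond to $\Lambda<\Lambda'$, and write $\Phi_c$ and $\Phi_{c'}$ for the two payoffs. By \eqref{eq:linear} and the convexity of $\psi$,
\[
\Phi_c(I\cup I')+\Phi_c(I\cap I')\ge\Phi_c(I)+\Phi_c(I').
\]
As $I$ is optimal for $c$, this gives $\Phi_c(I\cup I')\ge\Phi_c(I')$. As $I'$ is optimal for $c'$,
\begin{align*}
0\ge\Phi_{c'}(I\cup I')-\Phi_{c'}(I')&\ge(c'-c)\sum_kd_k\big(F_k(I')-F_k(I\cup I')\big)\\
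&=(c'-c)\sum_{(a,s)\in I\setminus I'}\pi_{as}(v_a-v_s).
\end{align*}
Hence $\pi_{as}=0$ on $I\setminus I'$, and $F_k(I)\ge F_k(I')$ for all $k$ by \eqref{eq:linear}. By Lemma \ref{lem:index}a, this covers all optimal lotteries.

c) Restrict the inversion sets of the strictly optimal ROLs to pairs with $\pi_{as}>0$. By b), the restricted sets form a chain. They are distinct, because equal restricted sets give equal lotteries. A chain has at most $\binom m2+1$ members.

Without a safe school, choose $f$ with $0<F_1<\dots<F_{m-1}<\frac12$ such that the $\binom m2$ averages $\bar F_{as}=\sum_{a\le k<s}d_kF_k/(v_a-v_s)$ are distinct. A generic choice will do. We have $h_a-h_s=(v_a-v_s)(2\bar F_{as}-c)$. Hence, as $c$ ranges over $(0,1)$, $h(f)$ is strictly sorted by $\binom m2+1$ different ROLs. Pick one value of $c$ for each of them. Apply Lemma \ref{lem:perturb} with a common $Q$ and a common $\varepsilon$ to the distribution $P_0$ that gives probability $f_s$ to $\{s\}$.
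\end{proof}

\end{document}
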